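\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\pp}{\mathcal P}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ehm}{\mathrm{EHM}}
\newcommand{\forg}{f\hspace{-2pt}f}
\newcommand{\Cob}{\mathrm{Cob}}
\newcommand{\AW}{\mathrm{AW}}

\begin{document}

\title[A Short Proof of Gartz's Theorem]{A Short Proof of Gartz's Theorem on a
Differential Graded Lie Algebra in Effective Homological Motives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14F35, 14F42, 55P62}

\begin{abstract}
Gartz attached to a pointed affine variety a differential graded Lie
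algebra in Nori's category of motives, and showed that it computes the
rational homotopy Lie algebra when the variety is simply connected. We
give a short proof of both statements. The first follows from two
explicit formulas. The second is deduced from the classical description
of loop space homology by a check on spheres, with no use of
differential forms or of Hain's theorem on the bar construction.
\end{abstract}

\maketitle

\section{Introduction}

We give a simpler proof of the theorem of Gartz \cite{Ga} that the
rational homotopy Lie algebra of a simply connected variety is the
homology of an explicit differential graded Lie algebra (d.g.l.) of Nori
motives. Let $X$ be an affine variety over $k\subset\CC$ with a rational
point $*$. Let $F(n)$ be Nori's complex of motivic chains on $X^n$,
taken modulo the locus where some coordinate equals $*$. The exterior
product and the alternating sum $d$ of the partial diagonals make
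$R_F=\bigoplus F(n)$ a differential graded algebra. Let
$w_n\in\ZZ[\Sigma_n]$ be the iterated bracket of $n$ odd variables, and
put
\[
\pp_F=\bigoplus_{n\ge1}w_nF(n),\qquad \pp_F^N=\bigoplus_{n=1}^Nw_nF(n).
\]
The theorem has two halves. The first says that $\pp_F$ and its
quotients $\pp_F^N$ are d.g.l.s, and it holds for abstract functors $F$
with values in an additive category \cite[Theorem 3.5]{Ga}. The second
says that, with rational coefficients and for $X(\CC)$ simply connected,
\[
\varprojlim_N H_*(\forg\pp_F^N)\cong\pi_{*+1}(X(\CC))\otimes\QQ
\]
as graded Lie algebras, where $\forg$ is the Betti realization. If
$X(\CC)$ is only connected, one finds the Malcev Lie algebra in degree
zero \cite[Corollaries 5.6 and 5.7]{Ga}.

For the first half, Gartz shows by a representability argument that
there exist maps $\phi$ and $\psi$ which lift the differential and the
bracket through $w$. We write these maps down: they are
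$\phi=d-\frac12\delta_1$, where $\delta_1$ is the first diagonal, and
$\psi=1\amalg w$.

The larger saving is in the second half. The obstacle there is that the
Alexander--Whitney map does not commute with permutations, so that it
cannot be used to transport $\pp_F$, even after realization. Gartz
therefore dualizes and passes to Sullivan's commutative algebra of
forms. He compares the dual of $\pp_F^N$ with the indecomposables of the
bar construction, and concludes by Hain's theorem
\cite[Theorem 2.6.2]{Ha2} that these compute rational homotopy.

Our observation is that equivariance is not needed. On the whole of
$R_F$ the Alexander--Whitney map is a map of algebras, so $R_F$ computes
the homology of the loop space by Adams' theorem. Two remarks then
locate $H_*(\pp_F)$ inside this algebra. It contains the Hurewicz image,
since for a sphere this is forced by degrees. And it cannot be larger,
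since no proper Lie subalgebra of $H_*(\pp_F)$ generates $H_*(R_F)$
(Lemma \ref{lem:key}). No bracket has to be computed, and no finiteness
assumption is made. The theorems used in this comparison are those of
Eilenberg--Zilber, Adams, Milnor--Moore and Poincar\'e--Birkhoff--Witt.

The ingredients have a history. The construction of $\pp_F$, and the
idea of testing identities in a free algebra, are Gartz's; he credits
the motivic use of $R_F$ to Cushman. Lemma \ref{lem:baker} is Baker's
identity together with the usual proof of the Dynkin--Specht--Wever
theorem (see \cite{Re}). The projector of Lemma \ref{lem:e} is the first
Eulerian idempotent \cite{So}. Splittings of this kind were used for bar
and Hochschild complexes by Barr \cite{Ba}, Hain \cite{Ha1} and Loday
\cite{Lo}. The closest relatives of Lemma \ref{lem:key} are the proofs
in \cite[Appendix B]{Qu} and \cite{Ha1} that homology commutes with
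enveloping algebras and with indecomposables. The description of
truncated group rings by powers of a space is due to Beilinson; see
\cite{DG,Loo}. Since \cite{Ga}, Patel \cite{Pa} has treated certain
non-nilpotent spaces, and Iwanari \cite{Iw} has constructed Voevodsky
motives for the rational homotopy groups of smooth varieties, using
cotangent complexes in $\infty$-categories.

Section 2 contains the algebra, and Section 3 proves the first half of
the theorem. Section 4 recalls Nori's complex and reduces the second
half to topology. Section 5 proves it. For completeness we also recover
there Gartz's comparison with the bar construction, on which nothing
else now depends.

\section{Preliminaries}

\subsection{Conventions}

Write $[n]=\{1,\dots,n\}$ for $n\ge0$. Let $\cA$ be an additive
symmetric monoidal category in which $2$ is invertible. A \emph{power
functor} is a contravariant functor $[n]\mapsto F(n)$ from these sets
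and their surjections to $\cA$, with $F(0)$ the unit object, together
with natural maps
\[
\mu:F(p)\otimes F(q)\to F(p+q)
\]
which are unital, associative and commutative with respect to disjoint
union. The functors of \cite[Section 2.3]{Ga} restrict to power
functors.

An \emph{operation} is a $\ZZ[\frac12]$-linear combination of
surjections $[m]\to[n]$; when $\cA$ is $\QQ$-linear we allow rational
coefficients. It gives a map $F(n)\to F(m)$ for every $F$, and we write
composites of operations as composites of these maps. Naturality of
$\mu$ says that $\mu(\alpha\otimes\beta)=(\alpha\amalg\beta)\mu$.

Let $T=\bigoplus T(n)$ be the free associative algebra on letters
$x_1,x_2,\dots$ of degree one. It is a power functor: $\mu$ is
concatenation, and $f:[m]\to[n]$ sends a word $y_1\cdots y_n$ to
$y_{f(1)}\cdots y_{f(m)}$. Distinct surjections send $x_1\cdots x_n$ to
distinct words. Hence \emph{an identity between operations which holds
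on $T$ holds on every $F$.}

\subsection{Identities in the free algebra}

Give $T$ the bracket $[u,v]=uv-(-1)^{|u||v|}vu$, and let $L\subset T$ be
the Lie subalgebra generated by the letters. For $n\ge1$ define the
operation $w=w_n$ by
\[
w(y_1\cdots y_n)=[\dots[[y_1,y_2],y_3],\dots,y_n].
\]
Let $\delta_i$ be the operation which doubles the $i$-th letter, and put
$d=d_n=\sum_{i=1}^n(-1)^{i-1}\delta_i$. On $T$ this is the derivation of
degree one with $dy=y^2=\frac12[y,y]$ for each letter $y$. In particular
$dL\subset L$.

\begin{lem}\label{lem:baker}
For $a\in T$ of positive degree and $u\in L$,
\begin{equation}\label{eq:baker}
w(au)=[w(a),u].
\end{equation}
Consequently $L$ is the image of $w$, and $w_n^2=nw_n$.
\end{lem}

\begin{proof}
The formula holds by definition when $u$ is a letter. If it holds for
homogeneous $u$ and $v$ and all $a$, the Jacobi identity gives
\[
w(a[u,v])=[[wa,u],v]-(-1)^{|u||v|}[[wa,v],u]=[wa,[u,v]].
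\]
This proves \eqref{eq:baker}. So the image of $w$ is closed under
brackets, and equals $L$. Finally, if $u\in L$ has degree $n-1$ and $y$
is a letter, then by induction
\[
w[u,y]=[wu,y]-(-1)^{n-1}[y,u]=(n-1)[u,y]+[u,y].\qedhere
\]
\end{proof}

In a graded $\QQ$-algebra, the \emph{symmetrized product} of homogeneous
elements $u_1,\dots,u_r$ is
$\frac1{r!}\sum_{\sigma}\pm u_{\sigma(1)}\cdots u_{\sigma(r)}$, with
Koszul signs. For $r=0$ it is $1$.

\begin{lem}\label{lem:e}
Over $\QQ$ there are operations $e=e_n\in\QQ[\Sigma_n]$ which project
$T$ onto $L$, commute with $d$, and kill the symmetrized products of $r$
elements of $L$ for all $r\ne1$.
\end{lem}

\begin{proof}
The Poincar\'e--Birkhoff--Witt theorem \cite[Appendix B]{Qu} says that
$T=\bigoplus_{r\ge0}T^{(r)}$, where $T^{(r)}$ is spanned by the
symmetrized products of $r$ elements of $L$. Let $e$ be the projection
onto $T^{(1)}=L$. A derivation or graded algebra endomorphism which
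preserves $L$ preserves each $T^{(r)}$, and so commutes with $e$. This
applies to $d$ and to linear substitutions of the letters. Rescaling the
letters shows that $e(x_1\cdots x_n)$ is a combination of permutations
of $x_1\cdots x_n$. Substituting $y_i$ for $x_i$ shows that the same
combination computes $e(y_1\cdots y_n)$.
\end{proof}

\section{Construction of the d.g.l.}

\subsection{The associative algebra}

For a power functor $F$, let $R_F=\bigoplus_{n\ge0}F(n)$, regarded as a
graded object of $\cA$. It is a differential graded algebra with product
$\mu$ and differential $d$. Indeed, the Leibniz rule is the evident
identity $d_{p+q}=d_p\amalg1+(-1)^p\,1\amalg d_q$, and $d^2=0$ because
on $T$ it is a derivation with $d^2y=y^3-y^3=0$. Thus $R_F$ is a d.g.l.\
under the graded commutator. Let $R_F^N$ be its quotient by the terms
with $n>N$.

Following Gartz, assume that $\cA$ is \emph{$\QQ$-Karoubian}: an
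endomorphism $f$ with $f^2=nf$, $n\ge1$, has an image. We take this to
mean that $f$ factors as an epimorphism, which stays one after tensoring
with any object, followed by a kernel. Examples are abelian categories
with right exact tensor product and $\QQ$-linear Karoubian categories.
By Lemma \ref{lem:baker} the images $w_nF(n)$ exist.

\begin{thm}[Gartz]\label{thm:dgl}
For every power functor $F$, the subobjects
\[
\pp_F=\bigoplus_{n\ge1}w_nF(n)\subset R_F,\qquad
\pp_F^N=\bigoplus_{n=1}^Nw_nF(n)\subset R_F^N
\]
are differential graded Lie algebras in $\cA$.
\end{thm}

It suffices to show that $dw_n$ factors through $w_{n+1}$, and that
$[\ ,\ ]\circ(w_p\otimes w_q)$ factors through $w_{p+q}$.

\subsection{Closure under the differential}

We claim that
\[
dw=w\phi,\qquad\text{where }\phi=d-\tfrac12\delta_1 .
\]
We check this on $T$. On a letter $y$ both sides give $y^2$. If $a$ is a
nonempty word, then $\phi(ay)=\phi(a)y+(-1)^{|a|}ay^2$. Since
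$y^2=dy\in L$, formula \eqref{eq:baker} and induction give
\[
w\phi(ay)=[dwa,y]+(-1)^{|a|}[wa,dy]=d[wa,y]=dw(ay).
\]

\subsection{Closure under the bracket}

By commutativity of $\mu$, the bracket on $F(p)\otimes F(q)$ is $b\mu$,
where $b$ is the operation which sends $uv$ to $[u,v]$ for words $u,v$
of lengths $p,q$. By \eqref{eq:baker} we have $[wu,wv]=w(u\cdot wv)$,
that is, $b(w_p\amalg w_q)=w_{p+q}(1\amalg w_q)$. Therefore
\[
[\ ,\ ]\circ(w_p\otimes w_q)=w_{p+q}(1\amalg w_q)\mu ,
\]
and Theorem \ref{thm:dgl} is proved. \qed

\begin{remark}
Gartz also inverts $2$ \cite[Remark 3.7]{Ga}. This is necessary, since
over $\ZZ$ the element $dx_1=x_1^2$ is not in the image of $w_2$.
\end{remark}

\section{Application to the Category of Motives}

From now on all coefficients are rational. We write $S_*$ for normalized
chains on simplicial sets or spaces. The shuffle product makes $S_*$ a
lax symmetric monoidal functor.

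\subsection{Summary of Nori's complex}

We use the same foundations as \cite{Ga}. For proofs see
\cite[Chapter 9]{HM} and \cite[Sections 2 and 6]{CG}.

\begin{fact}[Nori]\label{fact:nori}
There is an abelian tensor category $\ehm$, with a faithful exact tensor
functor $\forg$ to finite-dimensional vector spaces, to which the
homology $H_q(Y,Z)$ of pairs of $k$-varieties lifts, together with its
functoriality and boundary maps. For $X$ affine put
\[
C_q(X)=\varinjlim H_q(Y,Z)\in\mathrm{Ind}\,\ehm ,
\]
the limit being over closed $Z\subset Y\subset X$ with $\dim Y\le q$ and
$\dim Z<q$. The pairs whose homology is concentrated in degree $q$ are
cofinal (the Basic Lemma). The complex $C_*(X)$ is a lax symmetric
monoidal functor of $X$, whose product realizes to the cross product.
\end{fact}

Let $G$ be a lax symmetric monoidal functor to chain complexes which
sends a point to the unit, such as $C_*$ or $S_*$. For pointed $X$ put
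\[
F^G_X(n)=G(X^n)\Big/\sum_{i=1}^nG(X^{i-1}\times *\times X^{n-i}).
\]
Pulling back coordinates along surjections makes this a power functor.
The complex $F_X^G(n)$ is a direct summand of $G(X^n)$, naturally in $G$
and $X$: it is the image of $\prod_i(1-\epsilon_i)$, where the commuting
idempotents $\epsilon_i$ replace the $i$-th coordinate by $*$.

For $G=C_*$, Theorem \ref{thm:dgl} gives a d.g.l.\ in complexes of
ind-motives. It is that of Gartz, who divides by $C_*(W_n)$, where
$W_n=\bigcup_i X^{i-1}\times*\times X^{n-i}$. Indeed $C_*(W_n)$ is the
sum above, since by excision $H_q(Y,Z)$ splits over the irreducible
components of $Y$ as soon as $Z$ contains their pairwise intersections.

\subsection{Reduction to singular chains}\label{sec:red}

When $F$ takes values in chain complexes, we regard $R_F^N$ and
$\pp_F^N$ as total complexes. An element $a\in F(n)$ of degree $|a|$ is
then written $at^n$ and has degree $|a|-n$. The signs are
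\begin{equation}\label{eq:signs}
\begin{split}
D(at^n)&=(\partial a)t^n+(-1)^{|a|}(da)t^{n+1},\\
at^p\cdot bt^q&=(-1)^{p|b|}\mu(a\otimes b)t^{p+q}.
\end{split}
\end{equation}
Totalization with these signs is symmetric monoidal, so it respects
commutators and symmetrized products.

The identities $e_nw_n=w_n$, $w_ne_n=ne_n$ and $de=ed$ hold on $T$,
hence on $F$. So $e$ is a natural retraction of complexes
$R_F^N\to\pp_F^N$, and
\[
H_*(\pp_F^N)=eH_*(R_F^N)\subset H_*(R_F^N).
\]
Call a morphism of power functors an \emph{equivalence} if it is a
quasi-isomorphism for each $n$. By the finite filtration by $n$, an
equivalence induces an isomorphism on the algebra $H_*(R^N_F)$, and
therefore on the Lie algebra $H_*(\pp^N_F)$.

\begin{lem}[Nori]\label{lem:red}
For $X$ affine, $\forg F_X^{C}$ and $F_{X(\CC)}^{S}$ are joined by
natural equivalences.
\end{lem}

\begin{proof}
Filter $S=S_*(X(\CC))$ by the subcomplexes $V_qS$ of chains supported on
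closed $k$-subvarieties of dimension at most $q$. By Fact
\ref{fact:nori}, the homology of $\mathrm{gr}_qS$ is $\forg C_q(X)$,
placed in degree $q$. Put
$E_q=\{c\in V_qS_q:\partial c\in V_{q-1}S_{q-1}\}$. This gives maps of
complexes
\[
\forg C_*(X)\leftarrow E\to S .
\]
The complex $\mathrm{gr}_qE$ agrees with $\mathrm{gr}_qS$ above degree
$q$, consists of its cycles in degree $q$, and vanishes below. So if
$C_*(X)$ is filtered by degree, both maps are quasi-isomorphisms on
graded pieces, hence quasi-isomorphisms. They are natural, and they are
monoidal because the shuffle product sends $V_p\otimes V_q$ to
$V_{p+q}$. Apply this to each $X^n$ and take summands.
\end{proof}

For spaces, Gartz works with the relative chains $S_*(X^n,W_n)$. If $X$
is well pointed, as varieties are, the map $F_X^S(n)\to S_*(X^n,W_n)$ is
an equivalence by the relative K\"unneth theorem. Using unnormalized
chains likewise changes nothing.

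For complexes of vector spaces we allow $N=\infty$, with the meaning
\[
H_i(R_F^\infty)=\varprojlim_NH_i(R_F^N),\qquad
H_i(\pp_F^\infty)=\varprojlim_NH_i(\pp_F^N).
\]

\begin{remark}
The homology of $\pp_F$ has to be read through the truncations, as it is
in \cite[Corollary 5.6]{Ga}. For $F=F_X^S$ the direct sum total complex
of $\bigoplus_{n\ge1}F(n)$ is acyclic. Indeed, in each simplicial degree
$d$ is contracted by the map which sends $(\sigma_1,\dots,\sigma_n)$ to
$(\sigma_2,\dots,\sigma_n)$ if $n\ge2$ and $\sigma_1=\sigma_2$, and to
$0$ otherwise.
\end{remark}

\section{Comparison with Rational Homotopy Theory}

\subsection{Definitions and classical results}

Let $(X,*)$ be a path-connected space. Let $K$ be the simplicial set of
singular simplices with all vertices at $*$. When treating simply
connected spaces, we require all edges to be constant as well. In both
cases $K$ is functorial in $X$, and its inclusion in the singular
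complex is a weak equivalence. Write $\bar S(K)=S_*(K)/S_*(*)$. By
Section \ref{sec:red} we may replace $F_X^S$ by
\[
F(n)=\bar S(K^{\wedge n}).
\]
We drop $F$ from the notation $R_F^N$, $\pp_F^N$.

Let $\Delta c=\sum c'\otimes c''$ be the Alexander--Whitney coproduct on
$\bar S(K)$. Adams' cobar construction $\Cob(K)$ is the tensor algebra
on elements $\langle c\rangle$ of degree $|c|-1$, for $c\in\bar S(K)$,
with
\[
D\langle c\rangle=-\langle\partial c\rangle
+\sum(-1)^{|c'|}\langle c'\rangle\langle c''\rangle .
\]
Let $\Cob^N(K)$ be its quotient by the words of length greater than $N$.

For simply connected $X$, the rational homotopy Lie algebra is
$\pi_{*+1}(X)\otimes\QQ=\pi_*(\Omega X)\otimes\QQ$ with the Samelson
bracket, which is the Whitehead product up to the usual sign.

\begin{fact}[Adams \cite{Ad}]\label{fact:adams}
For simply connected $X$ there is a natural isomorphism of algebras
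$H_*(\Cob(K))\cong H_*(\Omega X)$.
\end{fact}

\begin{fact}[Milnor--Moore {\cite[Appendix]{MM}}]\label{fact:mm}
For simply connected $X$, the Hurewicz map embeds
$\pi_*(\Omega X)\otimes\QQ$ in $H_*(\Omega X)$ as a graded Lie
subalgebra which generates $H_*(\Omega X)$ as an algebra.
\end{fact}

For any path-connected $X$, let $\pi=\pi_1(X,*)$ and let
$J\subset\QQ\pi$ be the augmentation ideal. Let $\fg_N(\pi)$ be the Lie
subalgebra of $\QQ\pi/J^{N+1}$ generated by the elements $\log\gamma$,
$\gamma\in\pi$. The Malcev Lie algebra of $\pi$ is
$\varprojlim\fg_N(\pi)$; see \cite[Appendix A]{Qu}.

\subsection{Another description of the cobar construction}

\begin{prop}\label{prop:aw}
There are quasi-isomorphisms of differential graded algebras
$R^N\to\Cob^N(K)$, natural in $X$ and compatible as $N$ varies.
\end{prop}

\begin{proof}
Setting $\langle c\rangle=(-1)^{|c|}ct$ identifies $\Cob(K)$ with
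$\bigoplus\bar S(K)^{\otimes n}t^n$, with the structure
\eqref{eq:signs} in which $\mu$ is concatenation and $\delta_i$ applies
$\Delta$ to the $i$-th factor. The iterated Alexander--Whitney map
$\AW_n:F(n)\to\bar S(K)^{\otimes n}$ sends a $q$-simplex
$(\sigma_1,\dots,\sigma_n)$ to
\[
\sum_{0\le i_1\le\dots\le i_{n-1}\le q}
\sigma_1|_{[0,i_1]}\otimes\sigma_2|_{[i_1,i_2]}\otimes\dots\otimes
\sigma_n|_{[i_{n-1},q]} .
\]
It is a quasi-isomorphism by the Eilenberg--Zilber theorem. The formula
shows that $\AW_{n+1}\delta_i=\delta_i\AW_n$. It also shows that
$\AW_{p+q}$ is the Alexander--Whitney map of
$K^{\wedge p}\wedge K^{\wedge q}$ followed by $\AW_p\otimes\AW_q$. On
normalized chains the Alexander--Whitney map is a left inverse of the
shuffle product \cite[Theorem 2.1a]{EM}, so
$\AW_{p+q}\,\mu=\AW_p\otimes\AW_q$. Thus the $\AW_n$ form a map of
differential graded algebras. It is a quasi-isomorphism on each
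truncation, by the finite filtration by $n$.
\end{proof}

\subsection{Comparison}

\begin{thm}[Gartz]\label{thm:comp}
Let $(X,*)$ be a path-connected space.
\begin{enumerate}
\item[(i)] If $X$ is simply connected, there is a natural isomorphism of
graded Lie algebras $H_*(\pp^\infty)\cong\pi_{*+1}(X)\otimes\QQ$, and
$H_i(\pp^\infty)\to H_i(\pp^N)$ is an isomorphism for $i\le N$.
\item[(ii)] In general there are natural isomorphisms of Lie algebras
$H_0(\pp^N)\cong\fg_N(\pi)$, compatible as $N$ varies. Thus
$H_0(\pp^\infty)$ is the Malcev Lie algebra of $\pi$.
\end{enumerate}
\end{thm}

Both parts come from the following lemma.

\begin{lem}\label{lem:key}
Let $1\le N\le\infty$. If a graded Lie subalgebra
$\fg\subset H_*(\pp^N)$ generates the algebra $H_*(R^N)$, then
$\fg=H_*(\pp^N)$. The same holds with $H_0$ in place of $H_*$.
\end{lem}

\begin{proof}
By commutativity of $\mu$, the symmetrized product on
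$F(n_1)\otimes\dots\otimes F(n_r)$ is $s\mu$, where $s$ is a signed
average of block permutations which does not depend on $F$. For
$r\ne1$, Lemma \ref{lem:e} says that
$es(w_{n_1}\amalg\dots\amalg w_{n_r})=0$ on $T$, hence on $F$. So $e$
kills the symmetrized products of $r\ne1$ elements of $\pp^N$. This
property passes to homology and to the limit over $N$.

A product of $r$ homogeneous elements of $\fg$ differs from their
symmetrized product by a combination of products of $r-1$ elements of
$\fg$, because $\fg$ is closed under commutators. By induction, the
symmetrized products of elements of $\fg$ span $H_*(R^N)$. Applying $e$
gives $H_*(\pp^N)=e\fg=\fg$. The argument for $H_0$ is identical.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comp}]
(i) Since $K$ has no nondegenerate edges, a word of length $n$ in
$\Cob(K)$ has degree at least $n$. Hence $\Cob(K)\to\Cob^N(K)$ is an
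isomorphism on $H_i$ for $i\le N$. By Proposition \ref{prop:aw} and Fact
\ref{fact:adams} we obtain a natural isomorphism of algebras
\[
H_*(R^\infty)\cong H_*(\Omega X),
\]
and $H_i(R^\infty)=H_i(R^N)$ for $i\le N$. Applying $e$ to this equality
gives the last assertion of (i).

Let $\fg\subset H_*(R^\infty)$ be the Hurewicz image of
$\pi_*(\Omega X)\otimes\QQ$. By Fact \ref{fact:mm} and Lemma
\ref{lem:key}, it remains to show that $ez=z$ when $z$ is the class of a
map $S^{i+1}\to X$, $i\ge1$. By naturality we may take $X=S^{i+1}$. Then
$F(n)t^n$ has homology only in degree $ni$, so
$H_i(R^\infty)\to H_i(R^1)=H_{i+1}(F(1))$ is injective. Since $e_1=1$,
this map kills $ez-z$.

(ii) In degree zero, $\Cob(K)$ is the free algebra on the nonconstant
loops at $*$. For a $2$-simplex $\sigma$ we have
\[
D\langle\sigma\rangle=(1+\langle\partial_1\sigma\rangle)
-(1+\langle\partial_2\sigma\rangle)(1+\langle\partial_0\sigma\rangle).
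\]
These are the relations which present $\pi$ as a monoid. So
$\gamma\mapsto1+\langle\gamma\rangle$ identifies $\QQ\pi$ with
$H_0(\Cob(K))$, and Proposition \ref{prop:aw} gives
$H_0(R^N)\cong\QQ\pi/J^{N+1}$. This algebra is generated by
$\fg_N(\pi)$, as $\gamma=\exp\log\gamma$.

By Lemma \ref{lem:key}, it remains to show that $ez=z$ for
$z=\log\gamma$. By naturality we may take $X=S^1$ and $\gamma$ a
generator, so that $H_0(R^N)=\QQ[z]/(z^{N+1})$. The self-map of degree
two commutes with $e$ and multiplies $z^j$ by $2^j$. Hence $ez=cz$ for a
scalar $c$. The image of $z$ in $H_0(R^1)$ is a nonzero class from
$F(1)$, so $c=1$.
\end{proof}

\begin{cor}
Let $X$ be an affine $k$-variety with a rational point, and let
$F=F_X^C$. If $X(\CC)$ is simply connected, then $H_i(\pp_F^N)$ is a
motive, independent of $N\ge i$, whose realization is
$\pi_{i+1}(X(\CC))\otimes\QQ$, and the Whitehead product is a morphism
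of motives. If $X(\CC)$ is connected, the $H_0(\pp_F^N)$ form a tower of
Lie algebras in $\ehm$ which realizes to the Malcev Lie algebra.
\end{cor}

\begin{proof}
Combine Theorem \ref{thm:dgl}, Lemma \ref{lem:red} and Theorem
\ref{thm:comp}, noting that $\forg$ is exact and reflects isomorphisms.
The ind-motive $H_i(\pp_F^N)$ lies in $\ehm$ because its realization is
finite-dimensional.
\end{proof}

As in \cite{Ga}, the realization functors of $\ehm$ now give mixed Hodge
structures and Galois actions, and Jouanolou's device \cite{Jo} extends
the result to quasi-projective varieties.

The proof of the theorem is complete. We end by recovering the
intermediate result \cite[Theorem 5.1]{Ga}, using Gartz's integration
map. Let $I$ be the augmentation ideal of Sullivan's algebra $A_{PL}(X)$
\cite[Section 10]{FHT}. Let $B^N$ be the part of its bar construction of
length at most $N$, and let $QB^N$ be the quotient of $B^N$ by the
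constants and the shuffle products of words of positive length.

\begin{prop}
If $X$ has finite Betti numbers, then $H^*(QB^N)\cong H_*(\pp^N)^\vee$
as Lie coalgebras for every finite $N$.
\end{prop}

\begin{proof}
Surjections act covariantly on the $I^{\otimes n}$, by multiplying the
factors in each fibre. Integration of
$\mathrm{pr}_1^*a_1\wedge\dots\wedge\mathrm{pr}_n^*a_n$ is a map
$I^{\otimes n}\to F(n)^\vee$ which commutes with all operations. It is a
quasi-isomorphism by the de Rham and K\"unneth theorems. With the signs
dual to \eqref{eq:signs}, these maps form a quasi-isomorphism
$B^N\to(R^N)^\vee$ which commutes with $e$. By Fubini's theorem it makes
the coproduct adjoint to the product.

The space $L$ consists of the primitive elements of $T$
\cite[Appendix B]{Qu}. In other words, for $n\ge1$ the image of $e_n$ on
$T(n)$ is the common kernel of the signed sums of $(p,n-p)$-shuffles,
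$0<p<n$. Since $T(n)$ contains the regular representation of $\Sigma_n$,
the same holds in every rational representation. Applied to
$(I^{\otimes n})^\vee$, this says that $QB^N=B^N/\ker e$. Hence
$QB^N\to(\pp^N)^\vee$ is a retract of a quasi-isomorphism, and it makes
the cobracket adjoint to the bracket.
\end{proof}

\begin{thebibliography}{FHT}

\bibitem[Ad]{Ad} J. F. Adams, \emph{On the cobar construction}, Proc.
Nat. Acad. Sci. U.S.A. \textbf{42} (1956), 409--412.

\bibitem[Ba]{Ba} M. Barr, \emph{Harrison homology, Hochschild homology
and triples}, J. Algebra \textbf{8} (1968), 314--323.

\bibitem[CG]{CG} U. Choudhury and M. Gallauer Alves de Souza, \emph{An
isomorphism of motivic Galois groups}, Adv. Math. \textbf{313} (2017),
470--536.

\bibitem[DG]{DG} P. Deligne and A. B. Goncharov, \emph{Groupes
fondamentaux motiviques de Tate mixte}, Ann. Sci. \'Ecole Norm. Sup.
\textbf{38} (2005), 1--56.

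\bibitem[EM]{EM} S. Eilenberg and S. Mac Lane, \emph{On the groups
$H(\Pi,n)$, II}, Ann. of Math. \textbf{60} (1954), 49--139.

\bibitem[FHT]{FHT} Y. F\'elix, S. Halperin and J.-C. Thomas,
\emph{Rational homotopy theory}, Graduate Texts in Mathematics 205,
Springer, 2001.

\bibitem[Ga]{Ga} K. M. Gartz, \emph{A construction of a differential
graded Lie algebra in the category of effective homological motives},
arXiv:math/0602287.

\bibitem[Ha1]{Ha1} R. M. Hain, \emph{On the indecomposable elements of
the bar construction}, Proc. Amer. Math. Soc. \textbf{98} (1986),
312--316.

\bibitem[Ha2]{Ha2} R. M. Hain, \emph{The de Rham homotopy theory of
complex algebraic varieties I}, $K$-Theory \textbf{1} (1987), 271--324.

\bibitem[HM]{HM} A. Huber and S. M\"uller-Stach, \emph{Periods and Nori
motives}, Springer, 2017.

\bibitem[Iw]{Iw} I. Iwanari, \emph{Motivic rational homotopy type},
Higher Structures \textbf{4} (2020), no.~2, 57--132.

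\bibitem[Jo]{Jo} J.-P. Jouanolou, \emph{Une suite exacte de
Mayer--Vietoris en $K$-th\'eorie alg\'ebrique}, Lecture Notes in Math.
341, Springer, 1973, 293--316.

\bibitem[Lo]{Lo} J.-L. Loday, \emph{Op\'erations sur l'homologie
cyclique des alg\`ebres commutatives}, Invent. Math. \textbf{96} (1989),
205--230.

\bibitem[Loo]{Loo} E. Looijenga, \emph{On the motivic description of
truncated fundamental group rings}, arXiv:2403.03748.

\bibitem[MM]{MM} J. W. Milnor and J. C. Moore, \emph{On the structure of
Hopf algebras}, Ann. of Math. \textbf{81} (1965), 211--264.

\bibitem[Pa]{Pa} D. Patel, \emph{Motivic structures on higher homotopy
groups of hyperplane arrangements}, preprint.

\bibitem[Qu]{Qu} D. Quillen, \emph{Rational homotopy theory}, Ann. of
Math. \textbf{90} (1969), 205--295.

\bibitem[Re]{Re} C. Reutenauer, \emph{Free Lie algebras}, Oxford
University Press, 1993.

\bibitem[So]{So} L. Solomon, \emph{On the Poincar\'e--Birkhoff--Witt
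theorem}, J. Combinatorial Theory \textbf{4} (1968), 363--375.

\end{thebibliography}

\end{document}
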